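\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\mathrm{End}}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}

\title{Closed subrings of endomorphism rings, up to finitely many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $E$ be the endomorphism ring of the direct sum of $\aleph_0$
copies of a nonzero finitely generated module $M$, and call two
subrings of $E$ equivalent if they become equal when some finite
set is adjoined to both. For $M$ simple, Mesyan proved that the
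closed subrings containing all diagonal matrices form two
equivalence classes. We classify the closed subrings that are only
required to contain the scalar matrices. They form exactly four
classes if $\End(M)$ has dimension less than $2^{\aleph_0}$ over
its center. In general they form either four classes or two, and
both numbers occur. We also show that if $\End(M)$ is an Artin
algebra, then the classes of closed subalgebras of $E$ correspond
bijectively to the chains $\fc \supseteq \fd \supseteq \fe$ of
ideals of $\End(M)$. For $M$ finite, this classifies all closed
subrings of $E$.
\end{abstract}

\section{Introduction}

Let $M$ be a nonzero finitely generated left module over a ring
$R$, and put $A = \End_R(M)$. The endomorphisms of the direct sum
of $\aleph_0$ copies of $M$ form the ring $E$ of row-finite
matrices over $A$. Two subrings $S, S' \subseteq E$ are called
equivalent, written $S \approx S'$, when $\langle S \cup U \rangle
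= \langle S' \cup U \rangle$ for some finite $U \subseteq E$. In
this paper we determine the equivalence classes of the subrings
that contain the scalars and are closed in the function topology,
whenever $A$ is a simple ring or an Artin algebra.

The relation $\approx$ comes from the work of Bergman and
Shelah~\cite{BS}, who found that the closed subgroups of the
symmetric group of a countably infinite set form four classes,
distinguished by the orbits of stabilizers of finite sets.
Mesyan~\cite{Mesyan} carried it over to rings. For $A$ simple, he
proved that a closed subring containing the ring $D$ of all
diagonal matrices is equivalent to exactly one of $D$ and $E$
\cite[Corollary~24]{Mesyan}. Such a subring is determined by a
preorder on the index set, and his proof analyzes this preorder
(that part of it applies to any $A$). He proposed replacing $D$ in
the hypothesis by the ring $I$ of scalar matrices, in which case no
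such combinatorial description is available. He also showed that
at least four classes then appear, if $M$ is simple and $A$ has
countable dimension over its center
\cite[Proposition~25]{Mesyan}. They are represented by $I$, $C$,
$D$, and $E$, where $C$ is generated by $I$ and the matrices that
vanish outside the first column. The later work on $\approx$ that
we know of concerns semigroups (see \cite{Mesyan2}, \cite{MMPQ},
\cite{MMMP}, and \cite[Chapter~5]{Hampenberg}). In particular, the
closed semigroups of self-maps of a countably infinite set form
infinitely many classes~\cite{MMMP}.

We will show that Mesyan's list is complete. For every simple ring
$A$, each closed subring of $E$ containing $I$ is equivalent to
$I$, $C$, $D$, or $E$, and its class can be read off from the
annihilators of finite sets (Corollary~\ref{four types}). This is
a full ring-theoretic counterpart of the Bergman--Shelah theorem,
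and it contains the two-class theorem above. The four rings are
pairwise inequivalent unless $I \approx C \approx D$
(Theorem~\ref{simple count}). That collapse cannot happen when $A$
has dimension less than $2^{\aleph_0}$ over its center, but we
will construct a division ring for which it does.

The same proof applies when $A$ is finitely generated as a module
over a central Artinian subring $K$. To each closed $K$-subalgebra
of $E$ we attach three ideals $\fc \supseteq \fd \supseteq \fe$ of
$A$. They form a complete set of invariants, and every such chain
occurs (Theorem~\ref{artin}). If $M$ is finite, no condition on
scalars is needed at all. For instance, the closed subrings of the
endomorphism ring of $\bigoplus_{\aleph_0}
\mathbb{Z}/p^n\mathbb{Z}$ form exactly $\binom{n+3}{3}$ classes.

The main step is Lemma~\ref{diagonalize}, which extracts
independent diagonal entries from a sequence of matrices tending
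to zero. In the last section we give examples showing that neither
closedness nor the condition on scalars can be dropped in general.

\section{The ideals of a closed subring}

Rings will be associative with $1$, and subrings will contain $1$.
We keep $R$, $M$, and $A$ as above, and set $\Omega =
\{1,2,\dots\}$, $N = \bigoplus_{i \in \Omega} M_i$ with each $M_i
= M$, and $E = \End_R(N)$. Maps act on the right. The entries of
$f \in E$ are denoted by $f_{ij}$, the matrix units by $e_{ij}$,
and each $a \in A$ is identified with the corresponding element of
$I$. We write $T$ for the ring of lower-triangular matrices. For
an additive subgroup $J \subseteq A$, let $E(J)$, $T(J)$, and
$D(J)$ consist of the members of $E$, $T$, and $D$ with entries in
$J$, and let $H(J)$ consist of the members of $E(J)$ that vanish
outside the first column. Thus $C = I + H(A)$. The group of
finitely supported rows over $J$ is denoted by $J^{(\Omega)}$.

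For $X \subseteq E$ and $n \geq 0$, let $X_{(n)}$ be the set of
elements of $X$ that annihilate $M_1, \dots, M_n$, that is, whose
first $n$ rows are zero. Since $M$ is finitely generated, the sets
$f + E_{(n)}$ form a basis of neighborhoods of $f$ in the function
topology. So a series $\sum_n f_n$ with $f_n \in E_{(n)}$ always
converges, and the maps $f \mapsto gfh$ $(g, h \in E)$ are
continuous.

\begin{definition}
For subsets $X, Y \subseteq E$, write $X \preq Y$ if $X \subseteq
\langle Y \cup U \rangle$ for some finite $U \subseteq E$. Write
$X \approx Y$ if $X \preq Y$ and $Y \preq X$, and $X \prec Y$ if
$X \preq Y$ but $Y \not\preq X$.
\end{definition}

The relation $\preq$ is transitive. If $X \preq Y$ and $X' \preq
Y$, then $X \cup X'$, $X \pm X'$, and $gXh$ are all $\preq Y$, for
any $g, h \in E$. By \cite[Theorem~1]{Mesyan}, each countable
subset of $E$ lies in a subring with two generators, so $U$ may be
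allowed to be countable in the definition. We will use these facts
without comment.

The next lemma is a form of \cite[Proposition~12 and
Lemma~16]{Mesyan}.

\begin{lemma}\label{pattern}
Let $J$ be an ideal of $A$, and let $\Gamma \subseteq \Omega
\times \Omega$ meet each row in a finite set. Then the set of
members of $E(J)$ that vanish outside $\Gamma$ is $\preq D(J)$. In
particular, $T(J) \approx D(J)$.
\end{lemma}

\begin{proof}
Choose an injection $\nu : \Gamma \to \Omega$. The matrices $g =
\sum_{(i,j) \in \Gamma} e_{i,\nu(i,j)}$ and $h = \sum_{(i,j) \in
\Gamma} e_{\nu(i,j),j}$ are row-finite, and the set in question is
$gD(J)h$.
\end{proof}

From now on we work in one of the following two cases.
\begin{enumerate}
\item[(a)] $A$ is a simple ring. Here $K$ denotes its center, and
$W = K$.
\item[(b)] $A$ is finitely generated as a module over a given
central Artinian subring $K$. Here $W = A$.
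\end{enumerate}
In both cases $W$ is a $K$-module of finite length, and the
elements of $E(K)$ commute with those of $I$. Also, there is a
finite bound $\ell$ on the lengths of chains of ideals of $A$.
Hence the sum of any family of ideals is already the sum of at
most $\ell$ of them.

\begin{definition}
A subring $S \subseteq E$ is \emph{admissible} if it is closed and
contains $I$ in case {\rm (a)}, or is closed and contains $K$ in
case {\rm (b)}. Given such an $S$, integers $n, m \geq 0$, and $i
\in \Omega$, let $\fa(n,i,m)$ be the ideal of $A$ generated by
$\{f_{ij} : f \in S_{(n)},\ j > m\}$, and let $\fa(n,i,\infty) =
\bigcap_m \fa(n,i,m)$. Define
\begin{gather*}
\fc(S) = \bigcap_n \sum_i \fa(n,i,0), \qquad
\fd(S) = \bigcap_n \sum_i \fa(n,i,n), \\
\fe(S) = \bigcap_n \sum_i \fa(n,i,\infty).
\end{gather*}
\end{definition}

Each of these intersections is taken over a descending chain of
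ideals, which must stabilize. Clearly $\fc(S) \supseteq \fd(S)
\supseteq \fe(S)$. There is no other restriction on the three
ideals.

\begin{lemma}\label{standard}
Let $\fc \supseteq \fd \supseteq \fe$ be ideals of $A$. Then
$$B(\fc,\fd,\fe) = I + H(\fc) + T(\fd) + E(\fe)$$
is an admissible subring, and its three ideals are $\fc$, $\fd$,
and $\fe$.
\end{lemma}

\begin{proof}
The set $B = B(\fc,\fd,\fe)$ is a subring, because $H(\fc)$ and
$T(\fd)$ are ideals of $T$, and $E(\fe)$ is an ideal of $E$. The
group $X = H(\fc) + T(\fd) + E(\fe)$ consists of the matrices with
entries from $\fc$ in the first column, from $\fe$ above the
diagonal, and from $\fd$ elsewhere, so it is closed. Now $f \in B$
if and only if $f - f_{22} \cdot 1 \in X$. Hence $B$ is closed and
$B_{(n)} = X_{(n)}$ for $n \geq 2$, which gives the last
assertion.
\end{proof}

Until the end of Section~\ref{rows}, we fix an admissible subring
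$S$, with ideals $\fc$, $\fd$, and $\fe$. Our aim is to prove that
$S \approx B(\fc,\fd,\fe)$. Let $L = S \cap E(W)$, a closed
$K$-submodule of $E$, and let $P_n \subseteq E_{(n)}$ be the
$A$-subbimodule of $E$ generated by $S_{(n)}$. The following lemma
will let us treat cases (a) and (b) together.

\begin{lemma}\label{scalars}
Let $n, m \geq 0$ and $i \in \Omega$.\\[2pt]
{\rm (i)} The ideal $\fa(n,i,m)$ is generated by $\{f_{ij} : f \in
L_{(n)},\ j > m\}$.\\[2pt]
{\rm (ii)} $S \preq I \cup S_{(n)}$.\\[2pt]
{\rm (iii)} $I \preq S$ and $P_n \preq S$.\\[2pt]
{\rm (iv)} If $n \leq n_1 < n_2 < \cdots$ and $f_k \in P_{n_k}$
for each $k$, then $\sum_k f_k \in P_n$.
\end{lemma}

\begin{proof}
In case (b) we have $L = S$, so (i) is trivial. Since $K$ is
Noetherian, submodules of countably generated $K$-modules are
countably generated. This applies to $S/S_{(n)}$, which embeds in
$(A^{(\Omega)})^n$, and (ii) follows. If $b_1, \dots, b_r$ span
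$A$ over $K$, then $I = \sum_p Kb_p$ and $P_n = \sum_{p,q} b_p
S_{(n)} b_q$. This gives (iii). It also gives (iv), since $S$ is
closed and we may sum separately for each pair $(p,q)$.

In case (a) we have $I \subseteq S$ and $P_n = S_{(n)}$, so (iii)
and (iv) are clear. For the rest, recall the standard fact that if
$V$ is a $K$-vector space, then every $A$-subbimodule $X$ of $A
\otimes_K V$ equals $A \otimes_K (X \cap V)$. (The bimodule $A
\otimes_K V$ is a direct sum of copies of the simple bimodule $A$,
so $X$ is a sum of images of bimodule maps $A \to A \otimes_K V$.
The image of $1$ under such a map commutes with $A$, and hence
lies in $V$.)

Let $V^r$ be the space of finitely supported $r \times \Omega$
matrices over $K$. Let $X^r \subseteq A \otimes_K V^r$ be the
bimodule obtained by truncating the elements of $S_{(n)}$ to their
first $r$ rows, and put $Y^r = X^r \cap V^r$, so that $X^r = A
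\otimes_K Y^r$. The truncation map $X^{r+1} \to X^r$ is onto, and
hence so is $Y^{r+1} \to Y^r$. Therefore each element of $Y^r$
extends to a matrix in $E(K)$ all of whose truncations are
truncations of elements of $S_{(n)}$. As $S_{(n)}$ is closed, this
matrix lies in $L_{(n)}$. So $X^r$ is spanned over $A$ by
truncations of elements of $L_{(n)}$, which proves (i). Since
$V^r$ has countable dimension, countably many of these elements
suffice. Applying this to $S = S_{(0)}$ and its first $n$ rows, we
get $S = S_{(n)} + \sum_{u \in U} Au$ for a countable set $U$,
which proves (ii).
\end{proof}

Fix $n_0 \geq 1$ such that for all $n \geq n_0$,
$$\fc = \sum_i \fa(n,i,0), \qquad \fd = \sum_i \fa(n,i,n), \qquad
\fe = \sum_i \fa(n,i,\infty).$$
For each $i \in \Omega$ fix $m_i \geq n_0$ with $\fa(n_0,i,m_i) =
\fa(n_0,i,\infty)$. Given $f \in E$, let $\theta(f)$ be the matrix
obtained from $f$ by replacing $f_{ij}$ with $0$ whenever $j \leq
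m_i$. Then $\theta : E \to E$ is a continuous homomorphism of
$A$-bimodules.

\begin{proposition}\label{upper}
We have $\theta(P_{n_0}) \subseteq E(\fe)$ and
$$\{f - \theta(f) : f \in P_{n_0}\} \preq H(\fc) \cup D(\fd).$$
Consequently, $S \preq B(\fc,\fd,\fe)$.
\end{proposition}

\begin{proof}
Let $f \in P_{n_0}$. Then $f_{ij}$ always lies in $\fc$, lies in
$\fd$ if $j > n_0$, and lies in $\fe$ if $j > m_i$. So $\theta(f)
\in E(\fe)$. Also, $f - \theta(f)$ is the sum of an element of
$\sum_{j \leq n_0} H(\fc)e_{1j}$ and an element of $E(\fd)$
vanishing outside $\{(i,j) : j \leq m_i\}$, so Lemma~\ref{pattern}
gives the second assertion. The last one follows by
Lemma~\ref{scalars}(ii).
\end{proof}

\section{Sequences of matrices}

We keep the notation of the previous section, and now show that
$H(\fc)$ and $D(\fd)$ are $\preq S$. The difficulty is that $S$
need not contain any of the projections $e_{ii}$, so the entries
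of its elements cannot be varied one at a time. We will separate
them by row and column operations that are chosen once for a whole
sequence of matrices.

Part (i) of the next lemma says that the trilinear map $(x,f,y)
\mapsto xfy$ restricts to an infinite diagonal one. Over a field,
this resembles the universality theorems for tensors of high
strength (cf.~\cite{BDDE}). We do not use those results; here the
values lie in a module of finite length and must be preserved
exactly.

\begin{lemma}\label{diagonalize}
Let $\Sigma \subseteq \Omega$ be infinite. For each $n \in
\Sigma$, let $f_n \in L_{(n)}$, and let $a_n$ be the entry of
$f_n$ in some position $(i_n,j_n)$.\\[2pt]
{\rm (i)} If the $j_n$ are unbounded, then there are an infinite
set $\Sigma' \subseteq \Sigma$, matrices $g, h \in E(K)$, and
elements $s_n \in L_{(n)}$ such that $gs_nh = a_ne_{nn}$ for all
$n \in \Sigma'$.\\[2pt]
{\rm (ii)} With no assumption on the $j_n$, the same holds with
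$a_ne_{n1}$ in place of $a_ne_{nn}$.
\end{lemma}

\begin{proof}
(i) Let $x_n$ be the unit row with $1$ in position $i_n$, and
$y_n$ the unit column with $1$ in position $j_n$, so that
$x_nf_ny_n = a_n$. By choosing elements of $\Sigma$ one at a time,
we may replace $\Sigma$ by an infinite subset with the following
property. Whenever $q \leq p < n$ are in $\Sigma$, we have $n \geq
i_p$ and $j_n > j_p$, and $j_n$ lies beyond the support of the row
$x_pf_q$. Then for $p, q, r \in \Sigma$,
\begin{equation}\label{triangular}
x_pf_q = 0 \ \text{ if } p < q, \qquad
x_pf_qy_r = 0 \ \text{ if } p < \max(q,r).
\end{equation}

Next we remove the terms with $p > \max(q,r)$, by recursively
choosing an infinite set $\Sigma_1 \subseteq \Sigma$ and rows
$x'_p$ $(p \in \Sigma_1)$. Let $\Phi$ be the finite set of
elements of $\Sigma_1$ chosen so far. The arrays
$(x_pf_qy_r)_{q,r \in \Phi}$, for $p \in \Sigma$, form a sequence
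in the Noetherian $K$-module $W^{\Phi \times \Phi}$. So all but
finitely many of them are $K$-linear combinations of their
predecessors. Hence there are an element $p \in \Sigma$, larger
than all elements of $\Phi$, and a row
$$x'_p \in x_p + \sum_{p' \in \Sigma,\ p' < p} Kx_{p'}$$
such that $x'_pf_qy_r = 0$ for all $q, r \in \Phi$. We take this
$p$ as the next element of $\Sigma_1$. Combining this choice
with~(\ref{triangular}), we see that for $p, q, r \in \Sigma_1$ we
have $x'_pf_q = 0$ if $p < q$, and
\begin{equation}\label{max}
x'_pf_py_p = a_p, \qquad
x'_pf_qy_r = 0 \ \text{ if } p \neq \max(q,r).
\end{equation}

For the rest of the proof of (i), the indices $m, p, q, r$ range
over $\Sigma_1$. Given $\alpha, \beta \in K^{\Sigma_1}$, let
$f(\alpha) = \sum_q \alpha_qf_q$, which lies in $L$ because $L$ is
closed. Let $y(\beta)$ be the column with $\beta_r$ in position
$j_r$ for each $r$, and zeros elsewhere. Put $u_{pq} = x'_pf_qy_p$
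and $v_{pr} = x'_pf_py_r$. By~(\ref{max}),
\begin{equation}\label{expansion}
x'_p f(\alpha) y(\beta) = \alpha_p\beta_pa_p
+ \beta_p \sum_{q<p} \alpha_qu_{pq}
+ \alpha_p \sum_{r<p} \beta_rv_{pr}.
\end{equation}
We will make the two sums vanish for all $p$ in a smaller set, by
using the coefficients whose indices lie outside that set.

For $m < p$, consider the submodules
$$\Lambda(m,p) = \sum_{m<q<p} Ku_{pq}, \qquad
\Lambda'(m,p) = \sum_{m<r<p} Kv_{pr}$$
of $W$. Their lengths take only finitely many values. By Ramsey's
theorem, there are $p_0 < p_1 < \cdots$ in $\Sigma_1$ such that
each of the two lengths is the same for all pairs from this
sequence. Since $\Lambda(p_{k-1},p_k) \subseteq \Lambda(p_0,p_k)$,
and likewise for $\Lambda'$, it follows that for all $k \geq 1$,
\begin{equation}\label{ramsey}
\Lambda(p_{k-1},p_k) = \Lambda(p_0,p_k), \qquad
\Lambda'(p_{k-1},p_k) = \Lambda'(p_0,p_k).
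\end{equation}

Let $\Sigma' = \{p_1, p_2, \dots\}$. For $n = p_t \in \Sigma'$,
define $\alpha^n \in K^{\Sigma_1}$ as follows. Set $\alpha^n_n =
1$, and set $\alpha^n_q = 0$ if $q < n$ or $q \in \Sigma'
\setminus \{n\}$. Then, for $k = t+1, t+2, \dots$ in turn, choose
the $\alpha^n_q$ with $p_{k-1} < q < p_k$ so that $\sum_{q<p_k}
\alpha^n_qu_{p_kq} = 0$. This is possible by~(\ref{ramsey}),
because the terms with $q \leq p_{k-1}$ lie in $\Lambda(p_0,p_k)$.
For $k \leq t$ the same sum is trivially zero. Define $\beta^n$ in
the same way, using $v$ and $\Lambda'$. Then~(\ref{expansion})
shows that for all $p, n, r \in \Sigma'$,
$$x'_p f(\alpha^n) y(\beta^r) = \alpha^n_p\beta^r_pa_p =
\begin{cases} a_n & \text{if } p = n = r,\\
0 & \text{otherwise.} \end{cases}$$

Put $s_n = f(\alpha^n) \in L_{(n)}$. Let $g$ have $p$th row $x'_p$
for $p \in \Sigma'$, and zero rows elsewhere. Let $h$ have $r$th
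column $y(\beta^r)$ for $r \in \Sigma'$, and zero columns
elsewhere. The column $y(\beta^r)$ vanishes above position $j_r$,
and $j_r \to \infty$, so $h$ is row-finite. Thus $g, h \in E(K)$,
and $gs_nh = a_ne_{nn}$ for $n \in \Sigma'$.

(ii) If the $j_n$ are unbounded, apply (i) and multiply $h$ on the
right by $\sum_n e_{n1}$. Otherwise we may assume that all $j_n$
equal some $j$, so that all $y_n$ equal some $y$, and that $x_pf_q
= 0$ for $p < q$ in $\Sigma$. The argument that
gave~(\ref{max}), applied to the arrays $(x_pf_qy)_{q \in \Phi}
\in W^\Phi$, yields an infinite set $\Sigma' \subseteq \Sigma$ and
rows $x'_p$ with $x'_pf_py = a_p$ and $x'_pf_qy = 0$ for distinct
$p, q \in \Sigma'$. Define $g$ as before, and take $s_n = f_n$ and
$h = e_{j1}$.
\end{proof}

\begin{proposition}\label{lower cd}
$D(\fd) \preq S$ and $H(\fc) \preq S$.
\end{proposition}

\begin{proof}
Let $n \geq n_0$. By Lemma~\ref{scalars}(i), the ideal $\fd$ has
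generators $a_{n,1}, \dots, a_{n,\ell}$, each of which occurs as
an entry of an element of $L_{(n)}$ in a column beyond the $n$th.
(Zeros and repetitions are allowed.) Apply
Lemma~\ref{diagonalize}(i) to the sequences $(a_{n,t})_n$ for $t =
1, \dots, \ell$, each time starting from the index set produced by
the previous application. We obtain an infinite set $\Sigma = \{n_1
< n_2 < \cdots\}$, matrices $g_t, h_t \in E(K)$, and elements
$s_{n,t} \in L_{(n)}$ such that $g_ts_{n,t}h_t = a_{n,t}e_{nn}$
for all $n \in \Sigma$ and all $t$.

Since $g_t$ and $h_t$ commute with $I$, we have $\fd e_{nn}
\subseteq \sum_t g_tP_nh_t$ for $n \in \Sigma$. By
Lemma~\ref{scalars}(iv) and continuity, the set
$$X = \Big\{\sum_{n \in \Sigma} d_ne_{nn} : d_n \in \fd\Big\}$$
is contained in $\sum_t g_tP_0h_t$. Hence $X \preq S$, by
Lemma~\ref{scalars}(iii). Finally, $D(\fd) = gXh$, where $g =
\sum_k e_{k,n_k}$ and $h = \sum_k e_{n_k,k}$.

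Similarly, for each $n \geq n_0$ the ideal $\fc$ is generated by
$\ell$ entries of elements of $L_{(n)}$. Using
Lemma~\ref{diagonalize}(ii) in the same way, we find an infinite
set $\Sigma$ such that $\{\sum_{n \in \Sigma} c_ne_{n1} : c_n \in
\fc\} \preq S$. Multiplying this set on the left by the
corresponding $g$ gives $H(\fc)$.
\end{proof}

\section{Rows of unbounded support}\label{rows}

Still with the same notation, we turn to $E(\fe)$. We first find a
single column operation that lets us prescribe any one row.

\begin{lemma}\label{one row}
There is an $h \in E(K)$ such that, for all $n \geq n_0$ and $i
\in \Omega$, every element of $\fa(n,i,\infty)^{(\Omega)}$ is the
$i$th row of $\theta(f)h$ for some $f \in P_n$.
\end{lemma}

\begin{proof}
Fix $n$ and $i$, and let $Y \subseteq W^{(\Omega)}$ be the
$K$-module of $i$th rows of elements of $L_{(n)}$. Given $m$, let
$Y'$ consist of the members of $Y$ whose first $m$ coordinates are
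zero. Then $Y/Y'$ embeds in $W^m$, so $Y$ is the sum of $Y'$ and a
finitely generated submodule. Hence for some $m'$, every member of
$Y$ agrees beyond position $m'$ with a member of $Y'$. By
Lemma~\ref{scalars}(i), the ideal generated by the coordinates of
the members of $Y'$ contains $\fa(n,i,m')$, and therefore contains
$\fa(n,i,\infty)$.

It follows that for any $m$ there is a finite list of members of
$Y$, with disjoint supports lying beyond $m$, and with one marked
position in the support of each, such that the ideal generated by
the marked entries contains $\fa(n,i,\infty)$. Indeed, as long as
the ideal generated by the entries marked so far does not contain
$\fa(n,i,\infty)$, the previous paragraph supplies a member of
$Y$, supported beyond $m$ and beyond the earlier members, with an
entry outside that ideal. We mark that entry. The process stops
after at most $\ell$ steps.

Now enumerate the triples $(n,i,r)$ with $n \geq n_0$ and $i, r
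\in \Omega$. For each in turn choose such a list for $(n,i)$,
taking $m \geq m_i$ beyond all supports used so far. Let $h$ have
a $1$ in position $(j,r)$ whenever $j$ is a marked position in the
list of a triple $(n,i,r)$, and zeros elsewhere. Each row of $h$
has at most one nonzero entry, so $h \in E(K)$.

Suppose that $y$ is in the list of $(n,i,r)$, with marked entry
$c$, and let $f \in L_{(n)}$ have $i$th row $y$. Then $y$ is also
the $i$th row of $\theta(f)$. The support of $y$ contains just one
marked position, so $yh$ has $c$ in position $r$ and zeros
elsewhere. Since the $i$th rows of the matrices $\theta(f)h$ with
$f \in P_n$ form an $A$-bimodule, the lemma follows.
\end{proof}

We now prescribe the rows one after another and pass to the limit,
as is done with stabilizers of finite sets in~\cite{BS}.

\begin{proposition}\label{lower e}
$E(\fe) \preq S$.
\end{proposition}

\begin{proof}
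By Lemma~\ref{scalars}(iii) and Propositions~\ref{upper}
and~\ref{lower cd}, we have $\theta(P_{n_0}) \preq S$. Recursively
choose integers $n_0 < n_1 < n_2 < \cdots$ and indices $i(k,t)$,
for $k \geq 1$ and $1 \leq t \leq \ell$, such that
$$\fe = \sum_{t=1}^{\ell} \fa(n_k, i(k,t), \infty)
\qquad \text{and} \qquad n_{k+1} \geq \max_t i(k,t).$$
Let $g_t = \sum_k e_{k,i(k,t)}$, let $h$ be as in
Lemma~\ref{one row}, and define
$$\Psi(f_1, \dots, f_\ell) = \sum_{t=1}^{\ell} g_t\theta(f_t)h
\qquad (f_1, \dots, f_\ell \in P_{n_0}).$$
The map $\Psi$ is additive and continuous. Its image is $\preq S$,
and is contained in $E(\fe)$ by Proposition~\ref{upper}. So it is
enough to show that every $z \in E(\fe)$ is a value of $\Psi$.

If $w$ is an $\ell$-tuple of elements of $P_{n_k}$, then the first
$k-1$ rows of $\Psi(w)$ are zero. Moreover, by
Lemma~\ref{one row}, such a $w$ can be chosen to make the $k$th
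row of $\Psi(w)$ any given element of $\fe^{(\Omega)}$. Hence we
can successively choose $\ell$-tuples $w_k$ from $P_{n_k}$ so that
the first $k$ rows of $z - \Psi(w_1 + \dots + w_k) \in E(\fe)$ are
zero. By Lemma~\ref{scalars}(iv), $w = \sum_k w_k$ is an
$\ell$-tuple of elements of $P_{n_0}$, and by continuity $\Psi(w)
= z$.
\end{proof}

\begin{theorem}\label{normal form}
In both cases {\rm (a)} and {\rm (b)}, every admissible subring $S
\subseteq E$ satisfies $S \approx B(\fc(S),\fd(S),\fe(S))$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{upper}. For the other, each of
$I$, $H(\fc)$, $T(\fd)$, and $E(\fe)$ is $\preq S$, by
Lemmas~\ref{pattern} and~\ref{scalars}(iii) and
Propositions~\ref{lower cd} and~\ref{lower e}.
\end{proof}

When $A$ is simple, the ideals can be eliminated from the
statement. We say that a subset of $N$ has \emph{finite support}
if it lies in the sum of finitely many $M_i$.

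\begin{corollary}\label{four types}
Suppose that $A$ is simple $($for example, that $M$ is a simple
module$)$, and let $S \subseteq E$ be a closed subring containing
$I$. Then exactly one of the following four hypotheses holds, and
it determines the class of $S$.
\begin{enumerate}
\item[$(1)$] If $S_{(n)} = 0$ for some $n$, then $S \approx I$.
\item[$(2)$] If no $S_{(n)}$ is zero, but some $NS_{(n)}$ has
finite support, then $S \approx C$.
\item[$(3)$] If no $NS_{(n)}$ has finite support, but for some $n$
each $M_iS_{(n)}$ has finite support, then $S \approx D$.
\item[$(4)$] If for every $n$ some $M_iS_{(n)}$ does not have
finite support, then $S \approx E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The four hypotheses say that $(\fc(S),\fd(S),\fe(S))$ is
$(0,0,0)$, $(A,0,0)$, $(A,A,0)$, and $(A,A,A)$, respectively. The
corresponding rings $B(\fc,\fd,\fe)$ are $I$, $C$, $T \approx D$,
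and $E$.
\end{proof}

If $D \subseteq S$, then $e_{ii} \in S_{(n)}$ for all $i > n$, so
only (3) and (4) can occur. Together with Lemma~\ref{growth}
below, this recovers \cite[Corollary~24]{Mesyan}.

\section{The number of classes}

We next decide which of the rings $B(\fc,\fd,\fe)$ are equivalent.
The first two results adapt the arguments of \cite[Theorem~10 and
Proposition~25]{Mesyan} so that they work modulo an ideal.

Call a strictly increasing function $\varphi : \Omega \to \Omega$
a \emph{bound} for $U \subseteq E$ if $u_{ij} = 0$ whenever $u \in
U$ and $j > \varphi(i)$. Every finite set has a bound. We write
$\varphi^r$ for the $r$th iterate of $\varphi$. Also, let $F$ be
the set of matrices with only finitely many nonzero columns. This
is an ideal of $E$, and $C \subseteq I + F$.

\begin{lemma}\label{growth}
Let $J$ and $J'$ be ideals of $A$.\\[2pt]
{\rm (i)} If $\varphi$ is a bound for $U$, then for each $f \in
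\langle T \cup E(J') \cup U \rangle$ there is an $r$ such that
$f_{ij} \in J'$ whenever $j > \varphi^r(i)$.\\[2pt]
{\rm (ii)} If $E(J) \preq T + E(J')$, then $J \subseteq J'$. In
particular, $D \prec E$.
\end{lemma}

\begin{proof}
The generators in (i) satisfy the condition with $r = 1$. If two
matrices satisfy it with $r$ and $s$, then their difference and
product satisfy it with $r+s$. This proves (i). For (ii), apply
(i) to the matrix $\sum_i ae_{i,\varphi^i(i)+1}$, where $a \in J$.
\end{proof}

\begin{theorem}\label{artin}
Suppose that $A$ is finitely generated as a module over a central
Artinian subring $K$, and let $S$ and $S'$ be closed
$K$-subalgebras of $E$. Then $S \preq S'$ if and only if
$$\fc(S) \subseteq \fc(S'), \qquad \fd(S) \subseteq \fd(S'),
\qquad \fe(S) \subseteq \fe(S').$$
Thus the equivalence classes of closed $K$-subalgebras of $E$
correspond bijectively to the chains $\fc \supseteq \fd \supseteq
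\fe$ of ideals of $A$.
\end{theorem}

\begin{proof}
The three inclusions imply $S \preq S'$, by
Theorem~\ref{normal form}. Conversely, suppose that $S \preq S'$,
and denote the two chains by $(\fc,\fd,\fe)$ and
$(\fc',\fd',\fe')$. The ring $B(\fc',\fd',\fe')$ is contained in
each of $I + E(\fc')$, $C + E(\fd')$, and $T + E(\fe')$. So
Theorem~\ref{normal form} gives
$$H(\fc) \preq I + E(\fc'), \qquad D(\fd) \preq C + E(\fd'),
\qquad E(\fe) \preq T + E(\fe').$$
By Lemma~\ref{growth}, $\fe \subseteq \fe'$.

For a $K$-module $Y$, write $Y^* = Y^\Omega/Y^{(\Omega)}$. If $Y$
is nonzero and of finite length, then $Y^*$ is not contained in a
countably generated $K$-module. To see this, note that $Y$
contains a copy of a residue field $k$ of $K$, and that $k^*$ has
uncountable dimension: the characteristic functions of
$2^{\aleph_0}$ almost disjoint infinite subsets of $\Omega$ are
linearly independent in it.

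For some finite $U$ we have $D(\fd) \subseteq \langle I \cup U
\rangle + F + E(\fd')$, and $\langle I \cup U \rangle$ is a
countably generated $K$-module. Taking diagonals gives a
$K$-linear map $E \to (A/\fd')^*$ that annihilates $F + E(\fd')$
and sends $D(\fd)$ onto $((\fd + \fd')/\fd')^*$. By the previous
paragraph, $\fd \subseteq \fd'$. Likewise, $H(\fc) \subseteq
\langle I \cup U \rangle + E(\fc')$ for some finite $U$, and the
map $E \to (A/\fc')^*$ given by taking first columns shows that
$\fc \subseteq \fc'$.

The last assertion now follows from Lemma~\ref{standard}.
\end{proof}

\begin{corollary}\label{finite}
If $M$ is finite, then the equivalence classes of all closed
subrings of $E$ correspond bijectively to the chains $\fc
\supseteq \fd \supseteq \fe$ of ideals of $A$. For the abelian
group $M = \mathbb{Z}/p^n\mathbb{Z}$, with $p$ prime, there are
$\binom{n+3}{3}$ classes.
\end{corollary}

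\begin{proof}
Take $K$ to be the prime subring of $A$. In the example, the
ideals of $A$ form a chain with $n+1$ members.
\end{proof}

A simple ring can be too large over its center for a dimension
count to separate $I$, $C$, and $D$. However, these three rings can
only become equivalent all at once.

\begin{lemma}\label{collapse}
If $C \preq I$ or $D \preq C$, then $D \preq I$.
\end{lemma}

\begin{proof}
Suppose that $C \subseteq \langle I \cup U \rangle$, with $U$
finite. Choose a bijection $\nu : \Omega \times \Omega \to
\Omega$, and define
$$\sigma(f) = \sum_{k,i,j} f_{ij}e_{\nu(k,i),\nu(k,j)}
\qquad (f \in E),$$
the direct sum of $\aleph_0$ copies of $f$. Then $\sigma$ is a
ring endomorphism of $E$ that fixes $I$, so $\sigma(C) \subseteq
\langle I \cup \sigma(U) \rangle$. With $g = \sum_k
e_{k,\nu(k,k)}$ and $h = \sum_k e_{\nu(k,1),k}$, we have
$g\sigma(f)h = \sum_k f_{k1}e_{kk}$. Hence $D = g\sigma(C)h \preq
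I$.

Suppose instead that $D \subseteq \langle C \cup U \rangle$, with
$U$ finite. Each $d \in D$ then lies in $q + F$ for some $q \in
\langle I \cup U \rangle$. So for $n$ large enough,
$$d = \sum_{i \leq n} d_{ii}e_{ii}
+ q\Big(1 - \sum_{i \leq n} e_{ii}\Big).$$
Thus $D$ lies in the subring generated by $I$ and the countable
set $U \cup \{e_{ii} : i \in \Omega\}$.
\end{proof}

\begin{theorem}\label{simple count}
Suppose that $A$ is simple, with center $K$. Then one of the
following holds:
\begin{enumerate}
\item[$(1)$] $I \prec C \prec D \prec E$, and the closed subrings
containing $I$ form exactly four classes;
\item[$(2)$] $I \approx C \approx D \prec E$, and the closed
subrings containing $I$ form exactly two classes.
\end{enumerate}
If $\dim_K A < 2^{\aleph_0}$, then $(1)$ holds.
\end{theorem}

\begin{proof}
We have $I \subseteq C \subseteq T \approx D$, so the alternative
follows from Corollary~\ref{four types} and Lemmas~\ref{growth}
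and~\ref{collapse}. For finite $U$, the dimension of $\langle I
\cup U \rangle$ over $K$ is at most $\max(\aleph_0, \dim_K A)$,
while $\dim_K D \geq 2^{\aleph_0}$. This gives the last assertion.
\end{proof}

To realize the second alternative, we use Cohn's analogue of the
Higman--Neumann--Neumann construction \cite[Section~5.5]{Cohn}, in
the following form. If $\Delta$ is a division ring of
characteristic $0$ and $\psi$ is an isomorphism between two
subfields of $\Delta$, then some division ring containing $\Delta$
has a nonzero element $t$ such that $\psi$ is given by $x \mapsto
t^{-1}xt$.

\begin{proposition}
There are a ring $R$, a simple $R$-module $M$, and an element $d
\in D$ such that $D = \langle I \cup \{d\} \rangle$.
\end{proposition}

\begin{proof}
Let $\Delta_0 = \mathbb{Q}(x_1, x_2, \dots)$ be a rational
function field, and let $\Delta$ be any division ring containing
$\Delta_0$. Form the Weyl algebra over $\Delta$ on generators $y_n,
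z_n$ $(n \in \Omega)$. These commute with $\Delta$ and with each
other, except that $y_nz_n - z_ny_n = 1$. This algebra is the union
of a chain of Noetherian domains, so it has a division ring of
fractions $\Delta'$. Let $\Delta'((w))$ be the division ring of
Laurent series in a central variable $w$. Its elements
$y_nw^{-n}$ commute and are algebraically independent over
$\mathbb{Q}$. By Cohn's theorem, there are a division ring
$\Delta^+ \supseteq \Delta'((w))$ and a nonzero $t \in \Delta^+$
with $t^{-1}x_nt = y_nw^{-n}$ for all $n$. Given any sequence
$(c_n)$ in $\Delta$, the element $b = \sum_m c_mz_mw^m$ satisfies
\begin{equation}\label{commutator}
c_n = t^{-1}x_ntb - bt^{-1}x_nt \qquad (n \in \Omega).
\end{equation}

Starting from $\Delta_0$, define $\Delta_{\gamma+1} =
\Delta_\gamma^+$ for $\gamma < \omega_1$, taking unions at limit
ordinals. Let $R = M = \bigcup_{\gamma < \omega_1} \Delta_\gamma$.
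Then $M$ is simple and $A = R$. Put $d = \sum_n x_ne_{nn}$. The
entries of any element of $D$ lie in a single $\Delta_\gamma$. So
by~(\ref{commutator}), that element equals $t^{-1}dtb - bt^{-1}dt$
for some $t, b \in I$.
\end{proof}

\section{Other subrings}

We finish by testing the two conditions in the definition of an
admissible subring. Closedness cannot be omitted, even for
subrings that contain $D$.

\begin{proposition}
Suppose that $A$ is a field. Then there is a subring $Q \supseteq
D$ of $E$ that is a countable union of closed sets and satisfies
$D \prec Q \prec E$.
\end{proposition}

\begin{proof}
Put $\pi_n = \sum_{i \leq n} e_{ii}$, and let $Q$ be the set of $f
\in E$ for which the ranks of the matrices $\pi_nf(1-\pi_n)$ are
bounded. It contains $T$, and each value of the bound defines a
closed set. It is a subring, since
$$\pi_nfg(1-\pi_n) = \pi_nf \cdot \pi_ng(1-\pi_n)
+ \pi_nf(1-\pi_n) \cdot g(1-\pi_n).$$

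Let $U \subseteq E$ be finite, with bound $\varphi$. Choose $i_1 <
j_1 < i_2 < j_2 < \cdots$ with $j_k > \varphi^k(i_k)$. Then
$\sum_k e_{i_k,j_k}$ lies in $Q$, as all the relevant ranks are at
most $1$. By Lemma~\ref{growth}(i), it does not lie in $\langle T
\cup U \rangle$. Hence $D \prec Q$.

Next, let $V_n$ be the space of rows supported in $\{1, \dots,
n\}$. Let $G_r$ be the set of $f \in E$ such that for every $n$,
the space $V_nf$ has dimension at most $r$ modulo
$V_{\varphi^r(n)}$. The sets $G_r$ increase with $r$, and $G_r -
G_s$ and $G_rG_s$ are contained in $G_{r+s}$. So $\bigcup_r G_r$
is a subring, and it contains $Q \cup U$. However, the matrix
$$\sum_{k \geq 1} \ \sum_{2^{k-1} < i \leq 2^k}
e_{i,\,\varphi^k(2^k)+i}$$
lies outside $G_k$ whenever $2^{k-1} > k$, as is seen by taking $n
= 2^k$. Hence $Q \prec E$.
\end{proof}

For the condition on scalars, we use diagonal matrices with
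restricted entries.

\begin{lemma}\label{coefficients}
Let $Z$ be a central subring of $A$, and let $Z'$ be a subring of
$A$ that is not contained in any finitely generated $Z$-submodule
of $A$. Then $D(Z') \not\preq D(Z)$.
\end{lemma}

\begin{proof}
Let $U \subseteq E$ be finite, with $1 \in U$. Each element of
$\langle D(Z) \cup U \rangle$ is, for some $r \geq 1$, a sum of
products $d_0u_1d_1 \cdots u_rd_r$ with $d_k \in D(Z)$ and $u_k
\in U$. Its $(r,r)$ entry then lies in the $Z$-module $Y_r$
spanned by the products
$$(u_1)_{r,i_1}(u_2)_{i_1,i_2} \cdots (u_r)_{i_{r-1},r}
\qquad (u_k \in U,\ i_k \in \Omega).$$
By row-finiteness, only finitely many of these products are
nonzero. So we can choose $c_r \in Z' \setminus Y_r$ for every
$r$, and then $\sum_r c_re_{rr} \notin \langle D(Z) \cup U
\rangle$.
\end{proof}

\begin{proposition}
Suppose that $A$ is simple. Then every closed subring of $E$ is
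equivalent to one of $I$, $C$, $D$, and $E$ if and only if $A$ is
finite. If $A = \mathbb{Q}$, then there are $2^{\aleph_0}$
pairwise inequivalent closed subrings of $E$.
\end{proposition}

\begin{proof}
Let $Z$ be the prime subring of $A$. If $A$ is finite, apply
Theorem~\ref{normal form} in case (b), with $K = Z$. If $A$ is
uncountable, then the closed subring $Z \cdot 1$ is countable, so
it is not equivalent to any ring containing $I$. Suppose that $A$
is countably infinite. Being an infinite vector space over a prime
field, $A$ is not a finitely generated $Z$-module. So $D \not\preq
D(Z)$, by Lemma~\ref{coefficients}. Also $D(Z) \not\preq C$,
because $D(Z)$ is uncountable modulo $F$, whereas $\langle C \cup
U \rangle$ is countable modulo $F$ for every finite $U$. Thus the
closed subring $D(Z)$ lies in none of the four classes.

Finally, let $A = \mathbb{Q}$, and let $Z$ and $Z'$ be any
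subrings of $\mathbb{Q}$ with $Z' \not\subseteq Z$. Some prime $p$
is invertible in $Z'$ but not in $Z$. The $p$-adic valuation is
bounded below on each finitely generated $Z$-submodule of
$\mathbb{Q}$, but not on $Z'$. By Lemma~\ref{coefficients}, the
$2^{\aleph_0}$ closed subrings $D(Z)$ are therefore pairwise
inequivalent.
\end{proof}

\end{document}
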